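# A short proof, by a circle action, that the Liu–Rollenske threefolds are six-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Rollenske constructed a family of complex structures on $S^6$ disjoint from the original family of Alpöge and Claude. We give a short, self-contained proof of their theorem. The threefold is a small resolution of a one-nodal threefold with a circle action. The orbit space is a mapping torus with a 3-manifold added. Its second homology is generated by two explicit spheres, and each is homologous to a cycle in a neighbourhood of a circle. No monodromy matrices, specialisation maps or spectral sequences are needed.

## 1. Introduction

### Known results

The first complex structures on $S^6$ were constructed by Alpöge and Claude [AC]. Engel [E] gave a geometric account with a self-contained proof. These threefolds fibre over $\mathbb P^1$. The general fibre is a complex torus, and there are multiple fibres of multiplicities 3 and 4.

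Liu and Rollenske [LR] applied Engel's method to the rational elliptic surface with singular fibres $\mathrm{III}^*,\mathrm{II},\mathrm I_1$ and obtained a new family of complex six-spheres. Independently, Viaclovsky [V1] obtained a family from the configuration $\mathrm{III}^*,\mathrm I_1,\mathrm I_1,\mathrm I_1$.

These proofs all recognise the sphere in the same way. They determine the rank-four integral monodromy of the torus fibration and the specialisation maps at the singular fibres. They then use van Kampen's theorem and compute the integral Leray spectral sequence. The most economical alternative I know is Viaclovsky's [V2], which treats the original family and further logarithmic transforms of it. It uses Mayer–Vietoris to reduce the vanishing of $H_2$ to the unimodularity of a $4\times4$ matrix. It still needs the monodromy matrices and the cohomology of the singular fibres.

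### The theorem

Fix $b,c\in\mathbb C$ such that $x^3+cx^2+bx+1$ has a double root but no triple root. The main example is $(b,c)=(-15/4,\,3)$, where the cubic is $(x-\tfrac12)^2(x+4)$.

**Theorem.** For every sufficiently small $u\in\mathbb C^*$ and every $\lambda$ with $e^{2\pi i\lambda}=-2u$, Section 2 constructs a compact complex threefold $Y=Y(u)$ with a holomorphic map $f\colon Y\to\mathbb P^1$ whose general fibre is a complex torus. It has the following properties.

- **(a)** $Y$ is diffeomorphic to $S^6$.
- **(b)** $Y$ is not biholomorphic to any of the manifolds constructed in [AC, E].
- **(c)** For $(b,c)=(-15/4,3)$, these are the manifolds $Y(u)$ of [LR], up to a constant rescaling of $u$.

The same choice of $\lambda$ is made in [LR]. So this contains the main theorem of [LR], for the same manifolds.

### What is new

The contribution is the proof, which has two simplifications.

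1. We divide by a circle action instead of studying the torus fibration. This replaces Sections 3 and 4 of [LR], together with the results quoted there on bielliptic surfaces, toric degenerations and parabolic cohomology. The main computation left is the winding number of a quotient of two polynomials.
2. Mumford's toric filling is replaced by one equation, $\alpha\beta=u\phi$, and the small resolution of one node. This description makes the orbit space visible.

The singular fibres over $\mathbb P^1\setminus\{0,\infty\}$ need no separate treatment. This is why all $(b,c)$ can be handled at once.

The contracting quotient and the logarithmic transformation are ideas of [AC, E, LR]; we prove what we need about them. The function $h$ and the model (3) below appear, for $c=0$, in [V1]. Threefolds of this kind are known to carry $\mathbb C^*$-actions; see for example [Y]. The gluing in §2.2 imitates the classical plumbing construction of the Tate curve, and the small resolution is Atiyah's [At]. The two spheres in §3.1 were suggested by the variation map of a Milnor fibration (cf. [Mi]). The reduction to $\pi_1$ and $H_2$ is standard; compare [V2].

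### What is used

We use basic facts on elliptic curves, textbook algebraic topology [H], and two classical theorems.

- A closed manifold with a smooth circle action has the same Euler characteristic as its fixed set [Ko].
- A closed simply connected smooth 6-manifold with the integral homology of $S^6$ is diffeomorphic to $S^6$. This follows from the $h$-cobordism theorem [Sm] and $\Theta_6=0$ [KM].

Part (b) also uses the description of the fibrations of [AC, E] given above [E, Proposition 2.6 and Corollary 3.9]. Section 5 only compares definitions and is not used for (a) or (b). Homology has integer coefficients.

## 2. The construction

### 2.1. A family of cubics and a contraction

Let $W\subset\mathbb P^2\times\mathbb C$ be the family of projective cubics
$$y^2=x^3+cx^2+(t+b)x+1,\qquad t\in\mathbb C. \tag{1}$$
It is a smooth surface: differentiate in $t$ where $x\ne0$ and in $y$ where $x=0$, and note that the cubics are smooth at infinity. All fibres are reduced and irreducible. The fibre $C$ over $t=0$ is a nodal cubic.

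Let $P_0$ be the zero section, at infinity. Let $P_1=(0,1)$, and let $P_k$ be its $k$-th multiple in the group law. As on any relatively minimal elliptic surface, translation by a section is an automorphism of $W$. Let $T$ be translation by $P_2$.

Put $\mu=(t+b)/2$. The tangent line at $P_1$ is $y=1+\mu x$, so
$$P_{-1}=(0,-1),\qquad P_2=(\mu^2-c,\;-\mu^3+c\mu-1). \tag{2}$$
The function $h=(y-1-\mu x)/x$ has divisor
$$(2P_1+P_{-2}-3P_0)-(P_1+P_{-1}-2P_0)=(P_1-P_0)-(P_{-1}-P_{-2}).$$
Let $M=\mathcal O_W(P_1-P_0)$, so that $T^*M=\mathcal O_W(P_{-1}-P_{-2})$. Multiplication by $t/h$ is then a homomorphism
$$\phi\colon T^*M\to M\qquad\text{with zero divisor } C .$$

Near $t=\infty$ put $t=s^{-4}$, $x=s^{-2}\xi$, $y=s^{-3}\eta$. Equation (1) becomes
$$\eta^2=\xi^3+cs^2\xi^2+(1+bs^4)\xi+s^6. \tag{3}$$
Over a small disc $\Delta$ around $s=0$ this is a family $\tilde W$ of smooth cubics. It has the automorphism
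$$\rho(\xi,\eta,s)=(-\xi,-i\eta,is)$$
of order four, and $\tilde W|_{s\neq0}/\langle\rho\rangle$ is the part of $W$ where $|t|$ is large.

The sections $P_k$ and the translation $T$ extend to $\tilde W$, with $P_1=(0,s^3)$. On the central fibre, $P_1$ is a point of order two. So $T$ is the identity there, and the two distinct points
$$o=P_0(0)=P_2(0),\qquad o'=P_{-1}(0)=P_1(0)$$
are fixed by $\rho$.

Let $\tilde M=\mathcal O_{\tilde W}(P_1-P_0)$, with its natural action of $\rho$. For $s\ne0$ it is the pull-back of $M$. The function
$$h/t=s^3(\eta-s^3)/\xi-(1+bs^4)/2$$
equals $-1/2$ at a general point of the central fibre. Hence $\phi$ extends to a $\rho$-invariant isomorphism $T^*\tilde M\to\tilde M$, which is multiplication by $-2$ over $s=0$.

Choose a $\rho$-invariant Hermitian metric on $\tilde M$. After shrinking $\Delta$, choose a metric on $M$ that pulls back to it for $s\neq 0$. Then $|\phi|$ is bounded. **Fix $u\ne0$ with $|u\phi|\le\frac12$ everywhere**, and fix $\lambda$ with $e^{2\pi i\lambda}=-2u$.

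Write $M^\times$ and $\tilde M^\times$ for the complements of the zero sections. The maps $u\phi(p)\colon M_{Tp}\to M_p$ define an automorphism $\tau$ of $M^\times|_{t\ne0}$ and of $\tilde M^\times$. It covers $T^{-1}$ and satisfies $|\tau m|\le\frac12|m|$. So $\langle\tau\rangle$ acts freely and properly discontinuously, with fundamental domain the *shell*
$$\{m\in M_p:\ |u\phi(p)|\le|m|\le1\}, \tag{4}$$
and likewise for $\tilde M$.

On a smooth cubic our line bundle has degree zero, so it is flat. The complement of its zero section is therefore a quotient group of $\mathbb C\times\mathbb C^*$. Every linear lift of a translation of the cubic is a translation of this group. In particular, the compact quotient by $\tau$ is a complex torus.

### 2.2. The piece over $\mathbb C$

Define
$$Z=\{(p,\alpha,\beta):\ p\in W,\ \alpha\in M_p,\ \beta\in (M_{Tp})^*,\ \alpha\beta=u\phi(p)\},$$
and let $Z_{\le1}$ be the subset where $|\alpha|\le1$ and $|\beta|\le1$.

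Since $|\alpha||\beta|\le\frac12$, the subsets $\{|\alpha|>\frac34\}$ and $\{|\beta|>\frac34\}$ of $Z_{\le1}$ are disjoint. The maps $m=\alpha$ and $m=\beta^{-1}\in M_{Tp}$ identify them with the subsets
$$\{\tfrac34<|m|\le1\}\quad\text{and}\quad\{1\le|m|<\tfrac43\}$$
of $M$. Glue the two boundary components of $Z_{\le1}$ along $\{|m|=1\}$, which we call the *seam*. Use $\{\frac34<|m|<\frac43\}$ as a holomorphic chart around it.

The result is a complex space $X$ with a proper holomorphic map $t\colon X\to\mathbb C$. For $t\ne0$, the coordinate $\alpha$ identifies $Z_{\le1}$ with the shell (4), and $\beta^{-1}=\tau^{-1}\alpha$. Hence
$$X|_{t\ne0}=M^\times|_{t\ne0}/\langle\tau\rangle .$$

In suitable local frames, $Z$ has the equation $\alpha\beta=t$. So $X$ has exactly one singular point. It lies over the node of $C$, where $t=zz'$ in local coordinates on $W$. It is the ordinary double point
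$$\alpha\beta=zz'. \tag{5}$$
The same local equation shows that all fibres of $X\to\mathbb C$ are reduced. They are also connected.

### 2.3. The piece over $\infty$

The section $P_2$ of $\tilde W$ passes through the origin of the central fibre. Its elliptic logarithm gives a unique vertical holomorphic vector field $v$ on $\tilde W$ that vanishes on the central fibre and has time-one map $T$. By uniqueness, $v$ is $\rho$-invariant.

**Lemma 1.** The flow of $-v$ lifts to a holomorphic flow $\Phi_\sigma$, $\sigma\in\mathbb C$, of linear automorphisms of $\tilde M$ such that $\Phi_\sigma$ commutes with $\rho$, $\Phi_1=\tau$, and $\Phi_\sigma$ is multiplication by $e^{2\pi i\lambda\sigma}$ over $s=0$.

*Proof.* Consider the $\rho$-invariant relative differential
$$\omega=\frac{(y+1)\,dx}{2xy}=\frac{(\eta+s^3)\,d\xi}{2\xi\eta}.$$
For $s\ne0$ its only poles are simple poles along $P_1$ and $P_0$, with residues $1$ and $-1$. It has no pole along the central fibre. So $d+\omega$ is a connection on $\tilde M$ along the fibres with no polar divisor, and is therefore holomorphic.

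Let $H_\sigma$ be the flow of the horizontal lift of $-v$. It commutes with $\rho$ and is the identity over $s=0$. The map $\tau H_{-1}$ covers the identity, so it is multiplication by a nowhere vanishing holomorphic function. As the fibres are compact, this function has the form $e^{2\pi i\ell(s)}$, and we may take $\ell(0)=\lambda$. By $\rho$-invariance, $\ell(is)-\ell(s)$ is an integer constant, which is zero at $s=0$. Put $\Phi_\sigma=e^{2\pi i\sigma\ell(s)}H_\sigma$. ∎

Let $g=\rho\,\Phi_{1/4}$. Since $g^4=\tau$, the infinite cyclic group $\langle g\rangle$ acts freely and properly discontinuously on $\tilde M^\times$. So
$$V=\tilde M^\times/\langle g\rangle$$
is a complex manifold. The function $1/t=s^4$ maps it properly to a disc. The central fibre is a smooth connected surface with multiplicity four.

Since $\Phi_1=\tau$, the formula
$$\Psi(m)=\Phi_{(\log s)/2\pi i}(m) \tag{6}$$
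defines an automorphism of $\tilde M^\times|_{s\ne0}/\langle\tau\rangle$, independent of the branch of the logarithm. Replacing $s$ by $is$ adds $\frac14$ to the time, so $\Psi\rho=g\Psi$. Thus $\Psi$ identifies the part of $X$ where $|t|$ is large with $V|_{s\ne0}$.

Gluing gives a compact complex space
$$Y'=X\cup_\Psi V\longrightarrow\mathbb P^1$$
whose only singular point is (5). Let $Y\to Y'$ be a small resolution: near that point, $Y$ is the closure of the graph of
$$\alpha/z=z'/\beta\in\mathbb P^1 .$$
Either ordering of $z,z'$ may be used. This replaces the node by a projective line and gives a compact connected complex threefold $f\colon Y\to\mathbb P^1$.

All fibres of $f$ are connected. They are reduced, except for the fibre over $\infty$, which has multiplicity four.

## 3. Proof of (a)

### 3.1. Two spheres in $W$

For small $\varepsilon>0$, let $D_k$ be the disc $P_k\cap\{|t|\le\varepsilon^{-4}\}$. The field $v$ descends to the part of $W$ where $|t|$ is large. Flowing $\partial D_0$ along $v$ for times in $[0,1]$ sweeps out an annulus $\Gamma$ from $\partial D_0$ to $\partial D_2$. Let $\Gamma'$ be its translate by $P_{-1}$. We obtain two singular 2-spheres
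$$A=D_0\cup\Gamma\cup D_2,\qquad B=D_{-1}\cup\Gamma'\cup D_1,$$
where $B$ is the translate of $A$ by $P_{-1}$.

Since $v$ vanishes on the central fibre,
$$\text{the preimages of }\Gamma\text{ and }\Gamma'\text{ in }\tilde W\text{ shrink to }o\text{ and }o'\text{ as }\varepsilon\to0. \tag{7}$$

**Lemma 2.** The surface $W$ is simply connected. For small $\varepsilon$, the classes of $A$ and $B$ form a basis of $H_2(W)$.

*Proof.* The functions $x$ and
$$w=\frac{y-1}{x}=\frac{x^2+cx+t+b}{y+1}$$
identify $W\setminus(P_0\cup P_{-1})$ with $\mathbb C^2$. The inverse is given by $y=1+xw$ and $t=xw^2+2w-x^2-cx-b$.

Loops can be moved off $P_0\cup P_{-1}$, so $W$ is simply connected. By the Thom isomorphism, intersection with the disjoint curves $P_0$ and $P_{-1}$ gives
$$H_2(W)\cong H_2(W,\mathbb C^2)\cong\mathbb Z^2 .$$

By (2) and (7), $B$ is disjoint from $P_0$. By translation, $B\cdot P_{-1}=A\cdot P_0$. So the intersection matrix of $A,B$ with $P_0,P_{-1}$ is triangular, and it suffices to show that $A\cdot P_0=\pm1$.

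The disc $D_2$ misses $P_0$, by (2). The annulus $\Gamma$ misses the affine curve $xy=0$, by (7). Hence, near $D_0\cup\Gamma$, the function $x/y$ is holomorphic with divisor $P_0$. Up to sign, $A\cdot P_0$ is therefore the winding number of $x/y$ along $\partial D_2$. On $P_2$, the functions $x$ and $y$ are polynomials in $t$ of degrees 2 and 3. So this winding number is $2-3=-1$. ∎

### 3.2. The orbit space

The circle acts on $X$ by $(\alpha,\beta)\mapsto(e^{i\theta}\alpha,e^{-i\theta}\beta)$, and on $V$ by scalar multiplication in $\tilde M$. All our gluings respect this, so the circle acts on $Y'$.

The action on $V$ is free. Indeed, $e^{i\theta}m=g^km$ implies $e^{4i\theta}m=\tau^km$, and then $k=0$ by comparing norms. On $X$ the action is free outside the fixed curve $\{\alpha=\beta=0\}$, which we identify with $C$.

Let $N=Y'/S^1$. For fixed $p\in W$, the orbits in the conic $\alpha\beta=u\phi(p)$ are classified by the real number $|\beta|^2-|\alpha|^2$. This remains true when $\phi(p)=0$. Hence the proper map
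$$(p,\alpha,\beta)\longmapsto\Bigl(p,\ \frac12+\frac{|\beta|^2-|\alpha|^2}{2(1-|u\phi(p)|^2)}\Bigr)$$
induces a homeomorphism $Z_{\le1}/S^1\cong W\times[0,1]$. Gluing along the seam gives
$$X/S^1\cong W\times[0,1]\,\big/\,(p,1)\sim(Tp,0). \tag{8}$$
This is the mapping torus of $T$. The fixed curve lies in it as $C\times\{\frac12\}$.

Thus $N$ is a closed topological 5-manifold, covered by the smooth manifolds (8) and $V/S^1$. Each general position argument below takes place in one of these two open sets. The complement of (8) in $N$ is
$$K=\{s=0\}\subset V/S^1 .$$
It is a closed connected submanifold of codimension two, co-oriented by $s$.

**Proposition 3.** The manifold $N$ is simply connected, and $H_2(N)=0$.

*Proof.* **Step 1: a meridian of $K$ generates $\pi_1(N\setminus K)$.**

Since $W$ is simply connected, (8) shows that $\pi_1(N\setminus K)\cong\mathbb Z$. The isomorphism counts crossings of the seam, with signs.

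A holomorphic section $m(s)$ of $\tilde M^\times\to\Delta$ gives a disc transverse to $K$. By (6), the circle $|s|=\varepsilon$ in this disc is represented in $X$ by the path $\Phi_{-(\log s)/2\pi i}\,m(s)$. As $s$ goes once around the circle, this path runs from a point to its image under $\Phi_{-1}=\tau^{-1}$. So it crosses the seam algebraically once, which proves Step 1.

The map $\pi_1(N\setminus K)\to\pi_1(N)$ is onto and kills the meridian. Hence $\pi_1(N)=1$.

**Step 2: $A$ and $B$ generate $H_2(N)$.**

Regard $W$ as $W\times\{0\}$ in (8). Since $H_1(W)=0$, the exact sequence of the mapping torus shows that $H_2(W)\to H_2(N\setminus K)$ is onto. Now consider
$$H_2(N\setminus K)\to H_2(N)\to H_2(N,N\setminus K)\to H_1(N\setminus K).$$
The third group is $\mathbb Z$, generated by a transverse disc. The last map is injective by Step 1, so the first map is onto. Step 2 follows from Lemma 2.

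**Step 3: $A$ and $B$ vanish in $H_2(N)$.**

In (8) we have $D_0\times\{1\}=D_2\times\{0\}$. So the boundary of the 3-chain $D_0\times[0,1]$ consists of the two discs of $A$ and the annulus $\partial D_0\times[0,1]$. Therefore $A$ is homologous to a cycle supported in the image $L$ of $\Gamma\times[0,1]$. We show that, for small $\varepsilon$, every 2-cycle in $L$ bounds in $V/S^1$.

The map $g$ preserves the line $\tilde M_o$ and acts on it by a scalar of modulus $|2u|^{1/4}<1$. So the image of $\tilde M_o^\times$ in $V/S^1$ is an embedded circle. Fix a tubular neighbourhood $U$ of this circle. Then $H_2(U)=0$.

A point of $L$ is represented by a vector $m$ in the shell (4) of $\tilde M$, lying over the preimage of $\Gamma$. Write its $s$-coordinate as $\varepsilon e^{2\pi i\theta}$ with $0\le\theta\le1$. By (6), the corresponding point of $V/S^1$ is
$$[\Phi_{\sigma_0}\Phi_\theta\, m],\qquad \sigma_0=(\log\varepsilon)/2\pi i .$$
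The map $\Phi_{-\sigma_0}$ commutes with $g$ and with scalars, so it induces a homeomorphism of $V/S^1$. It carries $L$ to the set of points $[\Phi_\theta\, m]$.

As $\varepsilon\to0$, the pairs $(\theta,m)$ stay in a compact subset of $[0,1]\times\tilde M^\times$. By (7), every limit point has $m\in\tilde M_o^\times$, and $\Phi_\theta$ preserves $\tilde M_o^\times$. Hence $\Phi_{-\sigma_0}(L)\subset U$ for small $\varepsilon$.

Thus $L$ lies in the open set $\Phi_{\sigma_0}(U)$, which has $H_2=0$. So $A$ is null-homologous in $N$. The same argument with $D_{-1},\Gamma',o'$ in place of $D_0,\Gamma,o$ applies to $B$. ∎

### 3.3. From $N$ to $Y$

The circle action lifts to the small resolution $Y$. It rotates the coordinate $\alpha/z=z'/\beta$ on the exceptional line, and so fixes only the points $0$ and $\infty$ of that line. These are the points where the two branches of $C$ arrive. So the fixed set in $Y$ is the normalisation of $C$, a 2-sphere. Therefore
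$$\chi(Y)=2. \tag{9}$$

Put $Y^\circ=Y'\setminus C$ and $N^\circ=N\setminus C$. Then $Y^\circ\to N^\circ$ is a principal circle bundle.

The complement of $Y^\circ$ in $Y$ is a union of two smooth complex curves, of real codimension four. By general position, $\pi_k(Y^\circ)=\pi_k(Y)$ for $k\le2$. Similarly, $C$ has codimension three in $N$, so $\pi_1(N^\circ)=\pi_1(N)=1$.

Alexander duality in the orientable manifold $N$ gives $H_3(N,N^\circ)\cong H^2(C)\cong\mathbb Z$. This group surjects onto $H_2(N^\circ)$, because $H_2(N)=0$. By the Hurewicz theorem, $\pi_2(N^\circ)$ is cyclic.

The homotopy sequence of the circle bundle now reads
$$0\to\pi_2(Y)\to\pi_2(N^\circ)\xrightarrow{\ \partial\ }\pi_1(S^1)\to\pi_1(Y)\to1 .$$
An orbit contracts in $Y$ by moving it to a fixed point, so $\pi_1(S^1)\to\pi_1(Y)$ is trivial. Hence $\pi_1(Y)=1$ and $\partial$ is onto. A surjection from a cyclic group onto $\mathbb Z$ is injective, so $\pi_2(Y)=0$.

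Thus $H_1(Y)=H_2(Y)=0$. Poincaré duality and universal coefficients show that $H_4(Y)=H_5(Y)=0$ and that $H_3(Y)$ is free. Its rank is $2-\chi(Y)$, which is zero by (9). So $Y$ is a simply connected integral homology sphere, and is diffeomorphic to $S^6$. ∎

## 4. Proof of (b)

Suppose $Y$ is biholomorphic to one of the manifolds of [AC, E]. Then there is a holomorphic surjection $f'\colon Y\to\mathbb P^1$ whose general fibre $F$ is a complex torus and which has a fibre of multiplicity three.

Let $\kappa$ be a Kähler form on $F$, and let $\Omega$ be the Fubini–Study form on $\mathbb P^1$. By (a), $f^*\Omega$ is exact, so
$$\int_F f^*\Omega\wedge\kappa=0 .$$
The integrand is non-negative, and is positive wherever $d(f|_F)\ne0$. Hence $f$ is constant on $F$.

The image of $(f',f)\colon Y\to\mathbb P^1\times\mathbb P^1$ is therefore an irreducible curve of degree one over the first factor. It is the graph of a holomorphic map $\gamma$, and $f=\gamma\circ f'$. Since $f$ is non-constant with connected fibres, $\gamma$ is an automorphism.

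So $f$ and $f'$ have the same fibres, with the same multiplicities. But $f$ has no fibre of multiplicity three, a contradiction. ∎

## 5. Proof of (c)

Let $(b,c)=(-15/4,3)$. We compare our construction with the definition in [LR, §2 and §3.1], piece by piece.

**Over $\mathbb C^*$.** The surface and section of [LR] are
$$y_1^2=x_1^3+\tfrac{27}4t_1^3(1-t_1)x_1+\tfrac{27}4t_1^5(1-t_1),\qquad P=(-t_1^2,\,it_1^3).$$
The substitution
$$t_1=\frac{27}{4t},\qquad x_1=-t_1^2(x+1),\qquad y_1=it_1^3y$$
turns these into (1) and $P_1$. Their fibres of types $\mathrm{III}^*,\mathrm{II},\mathrm I_1$ lie over $t=\infty,\frac{27}4,0$.

Their homomorphism $T^*M\to M$ is algebraic and has divisor $C$, as ours does. The ratio of the two is an algebraic unit on $W\supset\mathbb C^2$, hence a constant, which we absorb into $u$. Over $t\in\mathbb C^*$, both threefolds are then $M^\times/\langle\tau\rangle$.

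**Over $\infty$.** Liu and Rollenske form the same family of tori $\tilde M^\times/\langle\tau\rangle$. They replace $\rho$ by $\rho+\frac14e_4$ and glue by translation by $\frac{\log s}{2\pi i}e_4$. Here $e_4$ is the period represented on the central fibre by the path $\sigma\mapsto e^{2\pi i\lambda\sigma}m$, $0\le\sigma\le1$.

Our flow $\Phi_\sigma$ acts on these tori by translations, and $\Phi_1$ acts trivially. So $\Phi_\sigma$ is translation by $\sigma$ times a period. By Lemma 1, this period is $e_4$. Hence $g$ induces their twisted action, and (6) is their gluing map.

Their coordinate on $\Delta$ differs from ours by a factor $e^{2\pi ik(s^4)}$ with $k$ holomorphic. This changes (6) by $\Phi_{k(s^4)}$, which is an automorphism of $V$ and does not affect the glued manifold.

**Over $0$.** Here [LR] use the toric filling of [E, Propositions 2.7 and 2.8], which is defined as follows.

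Let $q$ be the Tate parameter, a local coordinate at $t=0$, and let $z$ be the Tate coordinate on the fibres of $W$. The universal cover of a neighbourhood of $C$ has charts
$$(z_j,z_j')=(z/q^j,\ q^{j+1}/z),\qquad j\in\mathbb Z.$$
A quotient of theta functions trivialises the pull-back of $M$; let $w$ be the resulting fibre coordinate. The deck transformation $\delta$ and the map $\tau$ take the form
$$\delta(z,w)=(qz,\,c_2w),\qquad\tau(z,w)=(c_3z,\,c_4qw),$$
with units $c_i(q)$. Tile $\mathbb R^2$ by unit squares and cut every square along the same diagonal. The filling is the quotient by $\langle\delta,\tau\rangle$ of the associated toric threefold, restricted to small $|q|$.

First leave the squares uncut. The toric threefold then has one chart for each square, namely
$$z_jz_j'=w_kw_k',\qquad (w_k,w_k')=(w/q^k,\ q^{k+1}/w).$$
The union of the charts with $k=0$, modulo $\delta$, is our $Z$ near $t=0$, with $\alpha=w_0$ and $\beta=c_4w_0'$. The map $\tau$ raises $k$ by one. Modulo $\tau$, the transition $w_1=1/w_0'$ is the identification of $\beta^{-1}$ with $\alpha$ used in §2.2, and $Z_{\le1}$ is a fundamental domain. So the uncut squares give our space $X$.

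Cutting the squares along a diagonal is the toric description of a small resolution of (5). The two diagonals correspond to the two orderings of $z,z'$, both of which were allowed in §2.3. Hence the fillings agree. ∎

**Remark (dependence on the parameter).** All gluing maps depend holomorphically on $\lambda$, so the manifolds form a holomorphic family over a half-plane $\operatorname{Im}\lambda\gg0$. Replacing $\lambda$ by $\lambda+4$ leaves $u$ and $g$ unchanged and multiplies (6) by $s^4=1/t$. Multiplication by $t$ extends to an automorphism of $f^{-1}(\mathbb C)$, because in the toric description it shifts the tiling by one row. So the family descends to a holomorphic family over the punctured disc with coordinate $e^{\pi i\lambda/2}$.

## References

[AC] L. Alpöge and Claude, *The $(3,4,\infty)$ modular family of 2-tori, completed at its three special points, is a complex structure on $S^6$*, preprint (2026), https://alpo.ge/s6.pdf.

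[At] M. F. Atiyah, *On analytic surfaces with double points*, Proc. Roy. Soc. London Ser. A 247 (1958), 237–244.

[E] P. Engel, *Complex structures on $S^6$*, arXiv:2609.38442.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[KM] M. Kervaire and J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963), 504–537.

[Ko] S. Kobayashi, *Fixed points of isometries*, Nagoya Math. J. 13 (1958), 63–68.

[LR] W. Liu and S. Rollenske, *Yet another family of complex structures on $S^6$*, arXiv:2609.33826.

[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton University Press, 1968.

[Sm] S. Smale, *On the structure of manifolds*, Amer. J. Math. 84 (1962), 387–399.

[V1] J. Viaclovsky, *A two-parameter family of complex structures on $S^6$*, arXiv:2609.33785.

[V2] J. Viaclovsky, *Logarithmic transformations on the six-sphere*, arXiv:2610.39102.

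[Y] X. Yang, *Compact complex threefolds fibred by two-dimensional complex tori*, arXiv:2609.29666.
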